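\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the He--Ji--Zhao Relations\\[4pt] and of Bressoud's Conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm
\noindent{\bf Abstract.} He, Ji and Zhao defined an overpartition analogue $\overline{B}_j$ of Bressoud's partition function $B_j$, where $j=0$ or $1$. They related $\overline{B}_1$ to $B_0$ and $\overline{B}_0$ to $B_1$ through two bijections based on Gordon markings. We prove both relations by one short argument, in which a $q$-difference equation of Andrews type is iterated and the unwanted terms are cancelled by exchanging the tails of two sets. The only result used without proof is Jacobi's triple product identity. The argument evaluates all four generating functions, so it also proves both cases of Bressoud's conjecture and their overpartition analogues.

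\medskip
\noindent{\bf Keywords}: Bressoud's conjecture, overpartitions, Rogers--Ramanujan identities, $q$-difference equations, sign-reversing involutions

\medskip
\noindent{\bf AMS Classifications}: 05A17, 05A19, 11P84

\section{Introduction}

In 1980, Bressoud \cite{Br80} introduced a partition function $B_j$ whose difference conditions include those of many classical theorems. He, Ji and Zhao \cite{HJZ1} extended it to a function $\overline{B}_j$ on overpartitions and found two relations between $\overline{B}_j$ and $B_{1-j}$. Our aim is to give a short, self-contained proof of these relations.

We first fix the notation. An overpartition $\pi=(\pi_1,\ldots,\pi_\ell)$ is a partition in which the first copy of each part size may carry an overline. Its parts are listed in non-increasing order with respect to
\[1<\overline{1}<2<\overline{2}<\cdots.\]
Adding an integer to a part changes its size but not whether it is overlined. We write $|\pi|$ for the sum of the parts, $\ell(\pi)$ for their number, and $\overline{V}_\pi(u)$ for the number of overlined parts that are at most $u$. As usual,
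\[(a;q)_\infty=\prod_{i\ge0}(1-aq^i),\qquad (a_1,\ldots,a_n;q)_\infty=(a_1;q)_\infty\cdots(a_n;q)_\infty .\]
A positive integer $\eta$ and integers $\alpha_1,\ldots,\alpha_\lambda$ with
\begin{equation}\label{alpha}
0<\alpha_1<\cdots<\alpha_\lambda<\eta,\qquad \alpha_s+\alpha_{\lambda+1-s}=\eta\quad(1\le s\le\lambda)
\end{equation}
are fixed and omitted from the notation. We put $Q=q^\eta$.

\begin{defi}[Bressoud; He--Ji--Zhao]\label{def}
Let $j\in\{0,1\}$ and $k\ge r\ge\lambda\ge0$. Then $\overline{B}_j(k,r;n)$ counts the overpartitions $\pi=(\pi_1,\ldots,\pi_\ell)$ of $n$ such that
\begin{itemize}
\item[\rm(1)] every part is congruent to one of $0,\alpha_1,\ldots,\alpha_\lambda$ modulo $\eta$;
\item[\rm(2)] every non-overlined part is divisible by $\eta$;
\item[\rm(3)] $\pi_i\ge\pi_{i+k-1}+\eta$ for $1\le i\le\ell-k+1$, strictly so when $\pi_i$ is non-overlined;
\item[\rm(4)] fewer than $r$ parts satisfy $\pi_i\le\eta$;
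\item[\rm(5)] whenever $1\le i\le\ell-k+2$ and $\pi_i\le\pi_{i+k-2}+\eta$, strictly so when $\pi_i$ is overlined, we have
\[\lfloor\pi_i/\eta\rfloor+\cdots+\lfloor\pi_{i+k-2}/\eta\rfloor\equiv r-1+\overline{V}_\pi(\pi_i)\pmod{2-j}.\]
\end{itemize}
The function $B_j(k,r;n)$ counts those among them with no overlined part divisible by $\eta$.
\end{defi}

Erasing the overlines turns this description of $B_j$ into Bressoud's original one. The main results of \cite{HJZ1}, numbered 1.16 and 1.17 there, read as follows.

\begin{thm}[He--Ji--Zhao]\label{rel1}
If $k\ge r\ge\lambda\ge0$, $k>\lambda$ and $(k,r)\ne(1,1)$, then
\[\sum_{n\ge0}\overline{B}_1(k,r;n)q^n=(-Q;Q)_\infty\sum_{n\ge0}B_0(k,r;n)q^n.\]
\end{thm}

\begin{thm}[He--Ji--Zhao]\label{rel2}
If $k\ge r\ge\lambda\ge0$ and $k-1>\lambda$, then
\[\sum_{n\ge0}\overline{B}_0(k,r;n)q^n=(-Q;Q)_\infty\sum_{n\ge0}B_1(k-1,\min\{r,k-1\};n)q^n.\]
\end{thm}

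The degenerate pair $(k,r)=(1,1)$ is not excluded in \cite{HJZ1}, but it has to be. In that case (3) rules out every nonempty overpartition, so the left side in Theorem \ref{rel1} is $1$ and the right side is a constant multiple of $(-Q;Q)_\infty$.

We shall read off both theorems from one formula. Let $F_{j,\delta}(k,r;x)$ be the sum of $x^{\ell(\pi)}q^{|\pi|}$ over the overpartitions counted by $B_j$ if $\delta=0$, and over those counted by $\overline{B}_j$ if $\delta=1$.

\begin{thm}\label{main}
Let $j,\delta\in\{0,1\}$, and suppose that
\begin{equation}\label{hyp}
k\ge r\ge\max\{1,\lambda\},\qquad k+j-1\ge\max\{1,\lambda+\delta\}.
\end{equation}
With $M=2k+j-\delta-\lambda$ and $\rho=r-\lambda/2$, we have
\[F_{j,\delta}(k,r;1)=(-Q;Q)_\infty^{\delta}\,
\frac{(-q^{\alpha_1},\ldots,-q^{\alpha_\lambda};Q)_\infty\,(Q^{\rho},Q^{M-\rho},Q^M;Q^M)_\infty}{(Q;Q)_\infty}.\]
\end{thm}

\begin{proof}[Proof of Theorems \ref{rel1} and \ref{rel2}]
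If $r=0$, all the series vanish by (4). Otherwise Theorem \ref{main} applies to each of them. Both series in Theorem \ref{rel1} have $M=2k-\lambda$, and both series in Theorem \ref{rel2} have $M=2k-1-\lambda$. The values of $\rho$ also agree, except in Theorem \ref{rel2} with $r=k$. There they are $k-\lambda/2$ and $k-1-\lambda/2$, which add up to $M$ and hence give the same triple product.
\end{proof}

The four product formulas in Theorem \ref{main} are known; our contribution is the proof. The case $\delta=0$ is Bressoud's conjecture $A_j=B_j$, since the product is the generating function of his congruence-restricted function $A_j$. For $\lambda=0$ it reduces to the theorems of Gordon \cite{Go} and Bressoud \cite{Br79}. For $j=1$, it was proved by Andrews \cite{An69,An74} when $\eta=\lambda+1$, by Kim and Yee \cite{KY} when $\lambda=2$, and by Kim \cite{Kim} in general. The case $\delta=1$ is the overpartition analogue $\overline{A}_j=\overline{B}_j$, due to Chen, Sang and Shi \cite{CSS1,CSS2} for $\lambda=0$. He, Ji and Zhao deduced $\overline{A}_0=\overline{B}_0$ from Theorem \ref{rel2} and Kim's theorem in \cite{HJZ1}. In \cite{HJZ2} they proved $\overline{A}_1=\overline{B}_1$ by a further bijection and obtained $A_0=B_0$ from Theorem \ref{rel1}.

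The proofs of Theorems \ref{rel1} and \ref{rel2} in \cite{HJZ1} need two Gordon markings, a parity theory for $(k-1)$-bands, and three pairs of mutually inverse operations. Ours needs one recurrence and one involution. It is closest to the work of Andrews \cite{An69,An74}, which rests on the well-poised series and $q$-difference equations of \cite{An68}. For $j=1$ we use the same series and equations. Their counterparts for $j=0$ with at most two free parameters occur in the papers of Bressoud \cite{Br79}, Corteel, Lovejoy and Mallet \cite{CLM}, and Lovejoy and Mallet \cite{LM}. When the equations are iterated for general $\lambda$, they produce configurations that violate the difference conditions, as well as series with negative subscripts. The new point is that these terms cancel under a single exchange of tails, modelled on the path switching of Lindstr\"om \cite{Li} and of Gessel and Viennot \cite{GV}.

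Section 2 restates Definition \ref{def} in terms of frequencies, and Section 3 verifies the $q$-difference equation. Section 4 gives the involution and the proof of Theorem \ref{main}. Section 5 contains a refinement by the number of parts. In Sections 2--4 we assume \eqref{hyp} and write
\[p=2-j,\qquad \kappa=k+j-1,\qquad m=\lambda+\delta,\qquad [m]=\{1,\ldots,m\},\]
so that $\kappa\ge\max\{1,m\}$. We let $\beta_1<\cdots<\beta_m$ be the list $\alpha_1,\ldots,\alpha_\lambda$, preceded by $0$ if $\delta=1$.

\section{The frequency conditions}

In this section we absorb the parity condition (5) into the difference conditions by rounding up the frequencies.

Let $\mathcal P$ be the set of overpartitions whose non-overlined parts are multiples of $\eta$ and whose overlined parts are congruent to some $\beta_s$ modulo $\eta$. An element $\pi$ of $\mathcal P$ is specified by the numbers $f_t$ of non-overlined parts $t\eta$ $(t\ge1)$ and the sets
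\[X_t=\{s\in[m]:\overline{t\eta+\beta_s}\text{ is a part of }\pi\}\qquad(t\ge0).\]
Since parts are positive, $X_0\subseteq\{\delta+1,\ldots,m\}$. Put $f_0=k-r$. For $t\ge0$, let $g_t$ be the least integer such that $g_t\ge f_t$ and
\begin{equation}\label{g}
g_t\equiv r-1+(t-1)(k-1)+|X_0|+\cdots+|X_{t-1}|\pmod p.
\end{equation}
Thus $g_0=k-r$ and $0\le g_t-f_t<p$. Since $p$ divides $2$, we also have
\begin{equation}\label{par}
g_{t-1}+|X_{t-1}|+g_t\equiv k-1\pmod p\qquad(t\ge1).
\end{equation}
For a set $X$, write $X^{\le s}$ and $X^{>s}$ for the subsets of elements at most $s$ and greater than $s$.

\begin{lem}\label{freq}
An overpartition $\pi\in\mathcal P$ satisfies {\rm(3)}, {\rm(4)} and {\rm(5)} if and only if the following hold for every $t\ge1$:
\begin{itemize}
\item[$(a_t)$] $g_{t-1}+|X_{t-1}|+g_t$ is at most $k-1$ and is congruent to $k-1$ modulo $p$;
\item[$(b_t)$] $|X_{t-1}^{>s}|+g_t+|X_t^{\le s}|\le k-1$ for $0\le s\le m$.
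\end{itemize}
\end{lem}

\begin{proof}
For any possible part $u$, let the \emph{window} $W(u)$ be the multiset of parts $v$ of $\pi$ with $v\le u\le v+\eta$, the second inequality being strict if $u$ is overlined. A window consists of consecutive parts of $\pi$. If $v$ is the largest part in $W(u)$, then $W(u)\subseteq W(v)$ and $\overline{V}_\pi(u)=\overline{V}_\pi(v)$. Hence (3) says that every window has at most $k-1$ parts. Given (3), condition (5) says that every window with exactly $k-1$ parts satisfies
\begin{equation}\label{full}
\sum_{v\in W(u)}\lfloor v/\eta\rfloor\equiv r-1+\overline{V}_\pi(u)\pmod p.
\end{equation}
(This is vacuous if $p=1$. If $p=2$, then $k\ge2$, so such a window is nonempty.) We may ignore $u<\eta$, because then $W(u)\subseteq W(\eta)$, and equality implies $\overline{V}_\pi(u)=\overline{V}_\pi(\eta)$.

Fix $t\ge1$, and let either $u=t\eta$ and $s=0$, or $u=\overline{t\eta+\beta_s}$ with $s\in[m]$. Then
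\begin{equation}\label{size}
|W(u)|=\begin{cases}
|X_{t-1}^{>s}|+f_t+|X_t^{\le s}|,& s\ge1,\\
f_{t-1}+|X_{t-1}|+f_t,& s=0,\ t\ge2,\\
|X_0|+f_1,& s=0,\ t=1.
\end{cases}
\end{equation}
In each case, $\lfloor v/\eta\rfloor$ equals $t$ for $f_t+|X_t^{\le s}|$ parts of the window and $t-1$ for the others, while
\[\overline{V}_\pi(u)=|X_0|+\cdots+|X_{t-1}|+|X_t^{\le s}|.\]
So when $|W(u)|=k-1$, the congruence \eqref{full} says precisely that $f_t=g_t$. As $g_t-f_t\in\{0,1\}$, conditions (3) and (5) together say that the expressions in \eqref{size} are at most $k-1$ after $f_t$ is replaced by $g_t$.

The first line of \eqref{size} now gives $(b_t)$ for $s\ge1$. The second gives $f_{t-1}+|X_{t-1}|+g_t\le k-1$ for $t\ge2$, which is equivalent to $(a_t)$ by \eqref{par} and $0\le g_{t-1}-f_{t-1}<p$. In the same way (4), which reads $g_0+|X_0|+f_1\le k-1$, is equivalent to $(a_1)$. Finally, $(a_t)$ implies the case $s=0$ of $(b_t)$, and for $t=1$ this is the condition given by the third line.
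\end{proof}

\section{The $q$-difference equation}

It suffices to prove Theorem \ref{main} for real $0<q<1$, which we now assume. For $X\subseteq[m]$ and $g\ge0$, put
\[e_X(z)=\prod_{s\in X}(q^{\beta_s}z),\qquad
w_g(z)=\begin{cases}z^g+z^{g-1},& j=0\text{ and }g\ge1,\\ z^g,&\text{otherwise}.\end{cases}\]
Thus $w_g(z)$ is the sum of $z^f$ over the frequencies $f\ge0$ with $0\le g-f<p$. Let
\[E(z)=\sum_{X\subseteq[m]}e_X(z)=\prod_{s=1}^m(1+q^{\beta_s}z),\qquad R(z)=\frac{E(z)}{1-z^p}.\]
For $0<z\le Q$ and $d\in\mathbb Z$, define
\begin{align}
c_n(z)&=(-z;Q)_\infty^{1-j}\,(zQ^n)^{\kappa n}\prod_{i=1}^nR(Q^{-i})\prod_{i\ge n}R(zQ^i),\label{c}\\
H_d(z)&=\sum_{n\ge0}c_n(z)\bigl(Q^{-nd}-(zQ^n)^d\bigr).\label{H}
\end{align}
Since $R(Q^{-i})=O(Q^{(p-m)i})$ and $\kappa\ge\max\{1,m\}$, we have
\begin{equation}\label{bound}
|c_n(z)|\le C^{n+1}z^nQ^{n(n+1)/2}
\end{equation}
with $C$ independent of $n$ and $z$. All sums over $n$ below therefore converge absolutely.

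The next lemma is proved by the classical termwise comparison; see \cite{An68}, \cite[Chapter 7]{An76} and \cite{Ku}.

\begin{lem}\label{series}
The functions $H_d$ have the following properties.
\begin{itemize}
\item[\rm(i)] $H_{-d}(z)=-z^{-d}H_d(z)$ for all $d$. In particular, $H_0(z)=0$.
\item[\rm(ii)] If $d\ge1$, then $H_d(z)\to1$ as $z\to0$.
\item[\rm(iii)] If $d\ge0$, then
\[H_d(z)=\sum_{\substack{0\le g\le d-1\\ g\equiv d-1\ (\mathrm{mod}\ p)}}\ \sum_{X\subseteq[m]}w_g(z)\,e_X(z)\,H_{k-g-|X|}(zQ).\]
\end{itemize}
\end{lem}

\begin{proof}
Property (i) holds term by term in \eqref{H}, and (ii) follows from \eqref{bound} and $c_0(z)\to1$. For (iii), set
\begin{align}
J_d(z)&=\sum_{X\subseteq[m]}e_X(z)H_{d-|X|}(zQ)\notag\\
&=\sum_{n\ge0}c_n(zQ)\bigl(Q^{-nd}E(zQ^n)-(zQ^{n+1})^dE(Q^{-n-1})\bigr).\label{J}
\end{align}
Directly from \eqref{c},
\begin{align*}
c_n(z)\bigl(1-(zQ^n)^p\bigr)&=(1+z)^{1-j}\,Q^{-\kappa n}E(zQ^n)\,c_n(zQ),\\
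c_{n+1}(z)\bigl(1-Q^{-p(n+1)}\bigr)&=(1+z)^{1-j}\,(zQ^{n+1})^{\kappa}E(Q^{-n-1})\,c_n(zQ).
\end{align*}
Substitute these into
\[H_{d+p}(z)-H_d(z)=\sum_{n\ge0}c_n(z)\bigl(1-(zQ^n)^p\bigr)(zQ^n)^d-\sum_{n\ge1}c_n(z)\bigl(1-Q^{-pn}\bigr)Q^{-nd},\]
after replacing $n$ by $n+1$ in the last sum. We obtain
\begin{equation}\label{rec}
H_{d+p}(z)-H_d(z)=(1+z)^{1-j}z^dJ_{\kappa-d}(z)\qquad(d\in\mathbb Z).
\end{equation}
For $g\ge p-1$, this says that $H_{g+1}-H_{g+1-p}=w_gJ_{k-g}$. If $p=2$, then \eqref{rec} with $d=-1$, together with (i), also gives $H_1=J_k=w_0J_k$. Telescoping down to $H_0=0$ or to $H_1$ yields (iii).
\end{proof}

\section{Proof of Theorem \ref{main}}

We first express the generating function through the series $H_d$.

\begin{prop}\label{gf}
For $0<x\le1$,
\[F_{j,\delta}(k,r;x)=\sum_{X\subseteq\{\delta+1,\ldots,m\}}e_X(x)\,H_{r-|X|}(xQ).\]
\end{prop}

Put $z_t=xQ^t$. By a \emph{chain} we mean a sequence $\gamma=(g_0,X_0,\ldots,g_t,X_t)$ of nonnegative integers $g_i$ and sets $X_i\subseteq[m]$, with $g_0=k-r$ and $X_0\subseteq\{\delta+1,\ldots,m\}$. Define
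\[\wt(\gamma)=e_{X_0}(z_0)\prod_{i=1}^tw_{g_i}(z_i)e_{X_i}(z_i),\qquad d(\gamma)=k-g_t-|X_t|,\]
and attach to $\gamma$ the term
\[T(\gamma)=\wt(\gamma)\,H_{d(\gamma)}(z_{t+1}).\]
Let $\mathcal C_t$ be the set of chains $(g_0,X_0,\ldots,g_t,X_t)$ satisfying $(a_i)$ and $(b_i)$ for $1\le i\le t$. For $t\ge1$, let $\mathcal D_t$ be the set of those that violate $(b_t)$ but satisfy the rest of these conditions. Both sets are finite.

\subsection{The exchange of tails}

\begin{lem}\label{inv}
For $t\ge1$, there is an involution $\gamma\mapsto\gamma'$ on $\mathcal D_t$ with $T(\gamma')=-T(\gamma)$.
\end{lem}

\begin{proof}
Let $\gamma\in\mathcal D_t$. Write $(X,g,Y)$ for its last three entries $(X_{t-1},g_t,X_t)$, and let
\[h(i)=|X^{>i}|+g+|Y^{\le i}|\qquad(0\le i\le m).\]
We have $h(0)\le k-1$ by $(a_t)$, and $h$ increases by at most one at each step. Since $(b_t)$ fails, there is a least $s\ge1$ with $h(s)=k$. For this $s$,
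\[d:=d(\gamma)=k-g-|Y|=|X^{>s}|-|Y^{>s}|.\]
Define $\gamma'$ by replacing $(X,g,Y)$ with
\[X'=X^{\le s}\cup Y^{>s},\qquad g'=g+d,\qquad Y'=Y^{\le s}\cup X^{>s}.\]
Then $|X'|=|X|-d$ and $|Y'|=|Y|+d$, so $d(\gamma')=-d$. Moreover, since $k-m\ge1-j$,
\begin{equation}\label{pos}
g'=k-|Y|\ge1-j,\qquad g=k-|Y'|\ge1-j.
\end{equation}
In particular, $g'\ge0$. As $s\ge1$, the element $1$ is never moved, so the restriction on $X_0$ is preserved. Thus $\gamma'$ is a chain.

The sum $|X|+g$ and the values $h(0),\ldots,h(s)$ are unchanged. Hence $\gamma'$ satisfies $(a_t)$ and first violates $(b_t)$ at the same $s$, and repeating the construction returns $\gamma$.

The only other condition that could be affected is $(b_{t-1})$, when $t\ge2$, at an index $i>s$. By $(a_t)$ and $h(s)=k$,
\[g_{t-1}+|X^{\le s}|\le k-1-g-|X^{>s}|=|Y^{\le s}|-1\le s-1.\]
Therefore, for $i>s$,
\[|X_{t-2}^{>i}|+g_{t-1}+|(X')^{\le i}|\le(m-i)+(s-1)+(i-s)=m-1\le k-1.\]
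This shows that $\gamma'\in\mathcal D_t$.

Finally, \eqref{pos} gives $w_{g'}(z_t)=z_t^dw_g(z_t)$, and the exchange multiplies $e_X(z_{t-1})e_Y(z_t)$ by $(z_t/z_{t-1})^d=Q^d$. Hence $\wt(\gamma')=z_{t+1}^d\wt(\gamma)$, and Lemma \ref{series}(i) gives $T(\gamma')=-T(\gamma)$.
\end{proof}

For example, take $\eta=10$, $(\alpha_1,\alpha_2)=(3,7)$, $j=\delta=1$, $k=r=3$ and $x=1$, so that $(\beta_1,\beta_2,\beta_3)=(0,3,7)$. The chain $(0,\{2,3\},0,\{1\})\in\mathcal D_1$ records the forbidden overpartition $(\overline{10},\overline{7},\overline{3})$. It has $s=1$ and $d=2$. Its partner $(0,\emptyset,2,\{1,2,3\})$ records $(\overline{17},\overline{13},\overline{10},10,10)$, and their terms $q^{20}H_2(q^{20})$ and $q^{60}H_{-2}(q^{20})$ cancel.

\subsection{Proof of Proposition \ref{gf}}

Let $S_t=\sum_{\gamma\in\mathcal C_t}T(\gamma)$, so that $S_0$ is the right side of the proposition. For $\gamma\in\mathcal C_0$ we have $d(\gamma)\ge r-\lambda\ge0$. For $\gamma\in\mathcal C_t$ with $t\ge1$, the case $s=m$ of $(b_t)$ gives $1\le d(\gamma)\le k$.

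We may therefore expand every term of $S_{t-1}$ by Lemma \ref{series}(iii). This appends to each chain an integer $g_t\ge0$ subject to $(a_t)$ and an arbitrary set $X_t$. By Lemma \ref{inv},
\[S_{t-1}=\sum_{\gamma\in\mathcal C_t}T(\gamma)+\sum_{\gamma\in\mathcal D_t}T(\gamma)=S_t.\]
So $S_0=S_t$ for all $t$, and it remains to let $t\to\infty$.

A chain in $\mathcal C_t$ satisfies \eqref{g} at every index, by induction from the congruences in $(a_i)$. Its weight is thus the sum of $x^{\ell(\pi)}q^{|\pi|}$ over those $\pi\in\mathcal P$, with all parts less than $(t+1)\eta$, that give rise to it as in Section 2. Hence $G_t=\sum_{\gamma\in\mathcal C_t}\wt(\gamma)$ enumerates the $\pi\in\mathcal P$ with parts less than $(t+1)\eta$ that satisfy $(a_i)$ and $(b_i)$ for $i\le t$. The sum of $q^{|\pi|}$ over $\mathcal P$ is finite, so Lemma \ref{freq} and dominated convergence give $G_t\to F_{j,\delta}(k,r;x)$. Since the weights are positive, Lemma \ref{series}(ii) gives
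\[|S_t-G_t|\le G_t\max_{1\le d\le k}|H_d(z_{t+1})-1|\longrightarrow0.\]
Thus $S_0=F_{j,\delta}(k,r;x)$.\qed

\subsection{The product formula}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P(z)=\prod_{s=1}^\lambda(1+q^{\alpha_s}z)$. Summing over $X$ in Proposition \ref{gf}, as in \eqref{J}, we find that
\begin{equation}\label{sum}
F_{j,\delta}(k,r;1)=\sum_{n\ge0}c_n(Q)\bigl(Q^{-nr}P(Q^n)-Q^{(n+1)r}P(Q^{-n-1})\bigr).
\end{equation}
The symmetry \eqref{alpha} gives
\begin{equation}\label{sym}
P(Q^{-n})=Q^{\lambda/2-\lambda n}P(Q^{n-1}).
\end{equation}
Since $R(z)=P(z)(1+z)^{\delta+j-1}/(1-z)$, it follows that for $n\ge1$,
\[\frac{c_n(Q)}{c_{n-1}(Q)}=Q^{2\kappa n}\frac{R(Q^{-n})}{R(Q^n)}=-Q^{Mn+\lambda/2}\,\frac{P(Q^{n-1})}{P(Q^n)}.\]
Consequently $c_n(Q)P(Q^n)=(-1)^nQ^{M\binom{n+1}2+\lambda n/2}K$, where
\[K=c_0(Q)P(1)=(-Q;Q)_\infty^\delta\,\frac{(-q^{\alpha_1},\ldots,-q^{\alpha_\lambda};Q)_\infty}{(Q;Q)_\infty}.\]
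Inserting this into \eqref{sum} and using \eqref{sym} once more, we get
\begin{align*}
F_{j,\delta}(k,r;1)&=K\sum_{n\ge0}(-1)^nQ^{M\binom{n+1}2}\bigl(Q^{-n\rho}-Q^{(n+1)\rho}\bigr)\\
&=K\sum_{n\in\mathbb Z}(-1)^nQ^{M\binom n2+n\rho}.
\end{align*}
Jacobi's triple product identity \cite[Theorem 2.8]{An76} states that
\[\sum_{n\in\mathbb Z}(-1)^na^ny^{\binom n2}=(a,y/a,y;y)_\infty\qquad(a\ne0,\ |y|<1).\]
As $M=2\kappa+p-m>0$, we may take $a=Q^\rho$ and $y=Q^M$, and the theorem follows.
\end{proof}

\section{Concluding remarks}

The bijection for Theorem \ref{rel2} in \cite[Theorem 5.1]{HJZ1} also preserves the number of parts. This refinement follows from Proposition \ref{gf} as well. The parameter triples $(j,\delta,k)$ of the two sides, namely $(0,1,k)$ and $(1,0,k-1)$, share the value $\kappa=k-1$ and the function $R(z)=P(z)/(1-z)$. Their series $H_d(xQ)$ thus differ only by the factor $(-xQ;Q)_\infty$. If $J_d$ denotes the series \eqref{J} for the second triple, then for $r\ge\max\{1,\lambda\}$,
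\begin{align*}
F_{0,1}(k,r;x)&=(-xQ;Q)_\infty J_r(x)&&(r\le k),\\
F_{1,0}(k-1,r;x)&=J_r(x)&&(r\le k-1).
\end{align*}
For $0<x\le Q$, the cases $d=-1$ and $d=0$ of \eqref{rec} give $J_k(x)=-xH_{-1}(x)=H_1(x)=J_{k-1}(x)$. Hence, under the hypotheses of Theorem \ref{rel2}, we have the identity of power series
\[F_{0,1}(k,r;x)=(-xQ;Q)_\infty\,F_{1,0}(k-1,\min\{r,k-1\};x).\]

Our argument works by cancellation, so it does not produce explicit bijections between the sets involved. For those, the reader should consult \cite{HJZ1,HJZ2,Kim}.

\end{document}
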